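\documentclass{article}

\usepackage{times}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\boldsymbol B}
\newcommand{\X}{\boldsymbol X}
\newcommand{\Y}{\boldsymbol Y}

\begin{document}

\title{Unaffordable Votes:\\ A Short Proof that Good Equilibria Survive Negotiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grandi, Grossi and Turrini proved that, in binary voting with an independent and monotonic rule, every truthful and efficient equilibrium survives a phase of pre-vote side payments. We give a short, self-contained proof, in which the usual calculation of bribes is replaced by the observation that transfers conserve the total payoff. We also prove their converse theorem, and show that truthfulness can be dropped.
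\end{abstract}

\section{Introduction}

Autonomous agents who decide by voting may try to buy each other's votes first. A basic question for multi-agent systems is which equilibria of the vote withstand such attempts. The main theorem of \emph{Negotiable Votes} \citep[Theorem~11]{GGT} answers it for binary issues, at least three voters, and any independent and monotonic rule. If each ballot in an equilibrium satisfies its voter's goal, and the collective decision satisfies everybody's, then the equilibrium survives negotiation. This paper gives a simpler proof of that theorem.

\subsection{A Briber, a Defector and a Bystander}

Three voters decide two issues by majority. All of them insist that issue~1 pass, while issue~2 is only a matter of money. Voter~1 earns $9$ if it passes, voters~2 and~3 earn $1$ each if it fails, and all other earnings are $0$. It is an equilibrium for everyone to vote (yes, no). However, voter~1 would profit from offering $2$ to each of the others for voting (yes, yes).

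Now let each voter promise a fine of $10$ to each other voter, due if she does not vote (yes, no). Suppose that voter~1 replaces her promises by any others she likes, and that voter~2 defects in an equilibrium of the resulting game. Then the final payoffs obey the following bounds.

\begin{center}
\begin{tabular}{lcl}
 & payoff & reason\\
\toprule
all three together & $\le 9$ & transfers create no money\\
voter 2 & $\ge 0$ & she can vote (yes, no) and pay nothing\\
voter 3 & $\ge 10$ & she can do the same and collect voter 2's fine\\
\midrule
voter 1 & $\le -1$ & she gets what is left
\end{tabular}
\end{center}

So voter~1 loses, and we never had to work out what she pays or receives. The general proof is the same.

\subsection{Contribution \& Scientific Context}

We prove the survival theorem at full strength, from the definitions alone (Theorem~\ref{thm:survival}). The contribution is the argument in the table: a single bystander can secure more than all the money in the game. The closest earlier work is the following.

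\paragraph{Pre-play Negotiations}
The negotiation model is due to \citet{JW05}. So is the device of having each player promise a large fine to all the others should she deviate (their Theorem~4). We keep this device and replace its analysis. \citet{Turrini} extended the model to players who rank goals above money.

\paragraph{Voting Games}
The games studied here, and the statements of Theorems~\ref{thm:survival} and~\ref{thm:converse} for uniform payoffs, are those of \citet{GGT}. There is also a conference version \citep{GGT15} and a journal version, phrased for non-manipulable rules \citep{GGT19}. Our statement numbers and comparisons refer to the arXiv text. Its proof of survival adapts that of Jackson and Wilkie: it counts the defectors, bounds the bribe that each must receive, and sets the bribes against the fines that the briber collects. We know of no earlier proof that avoids this calculation.

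\paragraph{Binary Aggregation}
Independent and monotonic rules are known to give no incentive to misreport \citep{DL07}. The form we need, Fact~\ref{fact:truth}, is Proposition~4 of \citet{GGT}. We include its proof.

\subsection{Outline of the Paper}

Sections~\ref{sec:prelim} and~\ref{sec:games} define the rules and the games. Section~\ref{sec:neg} adds negotiation and proves the main theorem and its converse. Section~\ref{sec:larger} weakens the hypotheses, Section~\ref{sec:related} compares the proof with earlier ones, and Section~\ref{sec:concl} concludes.

\section{Preliminaries: Binary Aggregation}\label{sec:prelim}

Let $\N=\{1,\dots,n\}$ be a set of voters, with $n\ge3$ as in \citet{GGT}, and let $\I$ be a finite set of issues. A \textbf{ballot} is an element of $\D=\{0,1\}^\I$, and a \textbf{profile} is a tuple $\X=(X_1,\dots,X_n)$ of ballots. We write $(b,\X_{-k})$ for the result of replacing $X_k$ by the ballot $b$.

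An \textbf{aggregator} is a map $F:\D^\N\to\D$. It is \textbf{independent} if the decision $F(\X)(q)$ on each issue $q$ depends only on the votes on $q$. It is \textbf{monotonic} if a decision $x\in\{0,1\}$ on $q$ is preserved whenever the set of voters who vote $x$ on $q$ strictly grows. Together, the two properties say that for all profiles $\X,\Y$:
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{if } F(\X)(q)=x \text{ and } \{k: X_k(q)=x\}\subseteq\{k: Y_k(q)=x\},\\
\text{then } F(\Y)(q)=x.
\end{gathered}
\end{equation}

\section{Games for Binary Aggregation}\label{sec:games}

\subsection{Main Definitions}

A \textbf{cube} $\gamma$ is a conjunction of literals on distinct issues, that is, a prescription of values for some of the issues. We write $b\models\gamma$ if the ballot $b$ takes these values. A coalition $C\subseteq\N$ is \textbf{winning} for $\gamma$ if, for each value $x$ that $\gamma$ prescribes for an issue $q$, the decision on $q$ is $x$ whenever exactly the members of $C$ vote $x$ on $q$.

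\begin{definition}[Aggregation games]
An \emph{aggregation game} $\A$ consists of an aggregator $F$ and, for each voter $k$, a cube $\gamma_k$ (her \emph{goal}) and a \emph{payoff} function $\pi_k:\D^\N\to\mathbb R$. Let $g_k(\X)$ be $1$ if $F(\X)\models\gamma_k$, and $0$ otherwise. Voter $k$ ranks profiles by their \emph{value}
\[
v_k(\X)=\bigl(g_k(\X),\pi_k(\X)\bigr),
\]
and values are always compared lexicographically. The game is \emph{uniform} if each $\pi_k(\X)$ depends only on $F(\X)$.
\end{definition}

A profile $\X$ is a \textbf{Nash equilibrium} (NE) if $v_k(b,\X_{-k})\le v_k(\X)$ for all $k$ and $b$. It is \textbf{$C$-truthful} if $X_k\models\gamma_k$ for all $k\in C$, and \textbf{$C$-efficient} if $F(\X)\models\gamma_k$ for all $k\in C$. The game is \textbf{$C$-consistent} if $\bigwedge_{k\in C}\gamma_k$ is satisfiable, in which case this conjunction is again a cube.

\subsection{Truthful Ballots}

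A voter never loses her goal by switching to a truthful ballot.

\begin{fact}\label{fact:truth}
If $F$ is independent and monotonic and $b\models\gamma_k$, then $g_k(b,\X_{-k})\ge g_k(\X)$ for every profile $\X$.
\end{fact}

\begin{proof}
Suppose that $F(\X)\models\gamma_k$, and let $\gamma_k$ prescribe $x$ for $q$. Then $F(\X)(q)=x=b(q)$, so $F(b,\X_{-k})(q)=x$ by~\eqref{eq:mono}.
\end{proof}

\section{Pre-vote Negotiations}\label{sec:neg}

\subsection{Endogenous Aggregation Games}

Before the vote, the voters simultaneously announce \textbf{transfer functions} $\tau_j:\D^\N\times\N\to\mathbb R_{\ge0}$. Voter $j$ is then bound to pay $\tau_j(\X,k)$ to voter $k$ if $\X$ is played. The transfer profile $\tau$ turns $\A$ into the game $\tau(\A)$ with the same aggregator and goals, and with payoffs
\[
\pi^\tau_k(\X)=\pi_k(\X)+\sum_{j\ne k}\tau_j(\X,k)-\sum_{j\ne k}\tau_k(\X,j).
\]
We write $v^\tau_k=(g_k,\pi^\tau_k)$. Every payment has one payer and one payee, so transfers do not change the sum of the payoffs at any profile.

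The game $\tau(\A)$ need not have a NE. The solution concept of \citet{GGT} then falls back on maxmin play.

\begin{definition}[Solutions and survival]
A \emph{continuation} assigns to each transfer profile $\rho$ a NE of $\rho(\A)$ if there is one, and a profile of maxmin ballots otherwise. The \emph{worth} of $\rho$ to voter $i$ is, in the first case, the value $v_i^\rho$ of the assigned NE. In the second case it is her maxmin value $\max_b\min_{\Y_{-i}}v^\rho_i(b,\Y_{-i})$.

A pair $(\tau,\B)$ is a \emph{solution outcome} if there is a continuation that assigns $\B$ to $\tau$, and under which no voter can obtain a higher worth by changing only her own component of $\tau$. A NE $\B$ of $\A$ is \emph{surviving} (a SNE) if $(\tau,\B)$ is a solution outcome for some $\tau$.
\end{definition}

Continuations exist because every $\rho(\A)$ is a finite game.\footnote{\citet{GGT} describe the maxmin case by whether the assigned ballot $b$ guarantees the goal, and by the least payoff it guarantees. It makes no difference here whether these two minima are taken jointly or separately. We use only that the worth is at most $v_i^\rho(b,\Y_{-i})$ for every $\Y_{-i}$.}

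\subsection{Good Equilibria Survive}

We now prove the main theorem. The original statement also assumes that the game is uniform, which is not needed.

\begin{theorem}\label{thm:survival}
In an aggregation game with an independent and monotonic aggregator, every $\N$-truthful and $\N$-efficient NE $\B$ is a SNE.
\end{theorem}

\begin{proof}
Adding a constant to the payoffs changes no comparison, so assume that all $\pi_k$ are nonnegative. Choose $W$ with $W>\sum_k\pi_k(\X)$ for all $\X$. Under $\tau$, each voter $j$ pays $W$ to every other voter if her ballot is not $B_j$, and pays nothing if it is. Fix a voter $i$ and any transfer profile $\rho$ with $\rho_{-i}=\tau_{-i}$.

If the others vote $\B_{-i}$, they pay $i$ nothing. As $\B$ is a NE of $\A$, every ballot $b$ therefore satisfies
\begin{equation}\label{eq:loyal}
v^\rho_i(b,\B_{-i})\le v_i(b,\B_{-i})\le v_i(\B)=v_i^\tau(\B).
\end{equation}
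Taking $\rho=\tau$ shows that $\B$ is a NE of $\tau(\A)$, so we may fix any continuation that assigns $\B$ to $\tau$. For general $\rho$, \eqref{eq:loyal} shows that $i$ gains neither from her maxmin value nor from a NE in which the others vote $\B_{-i}$.

It remains to consider a NE $\X$ of $\rho(\A)$ with $X_j\ne B_j$ for some $j\ne i$. By Fact~\ref{fact:truth}, a voter $k\ne i$ cannot lose her goal by switching to $B_k$. As $\X$ is a NE, the switch therefore cannot raise her payoff. After the switch she pays nothing and, unless she is $j$, she collects $j$'s fine. Hence
\begin{equation}\label{eq:bystander}
\pi^\rho_k(\X)\ \ge\ \pi^\rho_k(B_k,\X_{-k})\ \ge\
\begin{cases}
0&\text{if } k=j,\\
W&\text{if } k\notin\{i,j\}.
\end{cases}
\end{equation}
Since $n\ge3$, the voters other than $i$ get at least $W$ between them, whereas all voters together get less than $W$. So $\pi^\rho_i(\X)<0\le\pi_i(\B)$. As $i$'s goal is already met at $\B$, she is worse off at $\X$. Thus $(\tau,\B)$ is a solution outcome.
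\end{proof}

\subsection{Only Good Equilibria Survive}

The converse is Theorem~13 of \citet{GGT}. As in their proof, a dissatisfied voter pays for the ballots she needs. We let her pay all the other voters, and not only her coalition, so that the conclusion holds whichever equilibrium the continuation selects.

\begin{theorem}\label{thm:converse}
Let $\A$ be a $C$-consistent aggregation game with an independent and monotonic aggregator, and let $C$ be winning for $\bigwedge_{k\in C}\gamma_k$. Then every SNE of $\A$ is $C$-efficient.
\end{theorem}

\begin{proof}
Let $(\tau,\B)$ be a solution outcome and let $i\in C$. Choose an $\N$-truthful profile $\Y$ in which every member of $C$ casts a ballot satisfying $\bigwedge_{k\in C}\gamma_k$. As $C$ is winning, \eqref{eq:mono} gives $g_i(\Y)=1$.

Obtain $\rho$ from $\tau$ by letting $i$ pay an amount $L$ to each $k\ne i$ who casts $Y_k$, and nothing else. For $L$ large enough, switching from another ballot to $Y_k$ always raises $k$'s payoff, and by Fact~\ref{fact:truth} it never costs her goal. So $Y_k$ is strictly dominant, and the NE of $\rho(\A)$ are exactly the profiles $(b,\Y_{-i})$ in which $b$ is a best response. There is at least one such profile, and all of them meet $i$'s goal because $Y_i$ is available to her.

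The worth of $\rho$ to $i$ thus has first coordinate $1$. It is at most the worth of $\tau$, which is at most $v_i^\tau(\B)$. Hence $g_i(\B)=1$.
\end{proof}

\section{Larger Classes of Equilibria and Goals}\label{sec:larger}

The bound~\eqref{eq:bystander} requires only that each voter have some ballot that incurs no fine and never costs her goal. This yields two extensions.

\subsection{Untruthful Equilibria}

In uniform games truthfulness can be dropped. We claim no priority for the statement, which to our recollection is asserted in the conference version \citep{GGT15}.

\begin{theorem}\label{thm:untruthful}
In a uniform aggregation game with an independent and monotonic aggregator, every $\N$-efficient NE $\B$ is a SNE.
\end{theorem}

\begin{proof}
By efficiency, the ballot $B^*=F(\B)$ satisfies every voter's goal. Set up the proof of Theorem~\ref{thm:survival} again, but fine a voter $j$ only when her ballot is neither $B_j$ nor $B^*$. Inequality~\eqref{eq:loyal} and its consequences are unchanged. So it suffices to show that $v_i^\rho(\X)\le v_i(\B)$ for every NE $\X$ of $\rho(\A)$.

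\fbox{Case 1} Some $j\ne i$ is fined at $\X$. Then~\eqref{eq:bystander} holds with $B^*$ in place of $B_k$. As before, $\pi_i^\rho(\X)<0\le\pi_i(\B)$, and $g_i(\B)=1$.

\fbox{Case 2} Every $j\ne i$ casts $B_j$ or $B^*$, so $i$ receives nothing. Let $b=F(\X)$. We claim that $F(b,\B_{-i})=b$. Fix an issue $q$ and put $x=b(q)$. If $x=B^*(q)$, apply~\eqref{eq:mono} to the profiles $\B$ and $(b,\B_{-i})$. If $x\ne B^*(q)$, then every $j\ne i$ with $X_j(q)=x$ is casting $B_j$, so we can apply~\eqref{eq:mono} to $\X$ and $(b,\B_{-i})$. Either way $F(b,\B_{-i})(q)=x$, which proves the claim. By uniformity, and since $\B$ is a NE,
\[
v_i^\rho(\X)\le v_i(\X)=v_i(b,\B_{-i})\le v_i(\B).\qedhere
\]
\end{proof}

\begin{corollary}
If a uniform aggregation game with an independent and monotonic aggregator has an $\N$-efficient profile, then its SNE are exactly its $\N$-efficient NE.
\end{corollary}

\begin{proof}
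The efficient profile shows that the game is $\N$-consistent and, by~\eqref{eq:mono}, that $\N$ is winning for $\bigwedge_k\gamma_k$. Apply Theorems~\ref{thm:converse} and~\ref{thm:untruthful}.
\end{proof}

\subsection{Monotonic Goals}

The proof of Theorem~\ref{thm:survival} uses truthfulness, cubes and the axioms on $F$ only through the inequality $g_k(B_k,\X_{-k})\ge g_k(\X)$. For arbitrary goals and aggregators, it therefore shows that an $\N$-efficient NE survives whenever this inequality holds for all $k$ and $\X$.

For instance, let $F$ be independent and monotonic, and suppose that each $\gamma_k$ stays true when the value of any issue $q$ is changed to $B_k(q)$. By~\eqref{eq:mono}, a switch to $B_k$ can change the collective decision only in this way, so the inequality holds. This gives the survival step in Theorem~16 of \citet{GGT}, on monotonic goals. Their Theorem~17, on arbitrary goals under majority, is a separate result that we do not address.

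\section{Discussion \& Related Work}\label{sec:related}

\subsection{Comparison with the Earlier Proof}

\citet{GGT} use fines of $2M$, where $M$ exceeds every payoff difference. They first prove that these fines make $\B$ a dominant strategy equilibrium (their Lemma~10). For a NE reached after a deviation by $i$, they introduce the number $d$ of defectors and distinguish whether or not a defector's goal is met. They expand the defector's payoff at two profiles, subtract, and deduce that $i$ pays her at least $3M$. Summing over the defectors, they bound $i$'s net receipts by $2Md-3Md$.

Our proof has no dominance lemma, no count of defectors, no case distinction on their goals, and no estimate of what $i$ pays or receives. The earlier argument has to treat every defector, because each one is a source of income for $i$. Ours needs one defector and one bystander. All other receipts are nonnegative and are simply discarded in~\eqref{eq:bystander}.

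There are two limitations. Our fine is measured against the total payoff, so it may be larger than $2M$. This is immaterial for the theorem, as transfers are unbounded. Also, the argument is for pure equilibria with a maxmin fallback, which is the setting of \citet{GGT}. It does not reprove the theorem of \citet{JW05}, whose continuations may be mixed.

\subsection{Third Parties and Implementation}

The use of a third party as the recipient of penalties is familiar from contract theory \citep{Holmstrom82,BS09}. Promising payments to make strategies dominant, as in Theorem~\ref{thm:converse}, is the idea of $k$-implementation \citep{MT04}. Total welfare minus the other players' best-response payoffs, the quantity behind our bound, also appears in the work of \citet{KHT24} on what a learning agent can gain by making payments.

\section{Conclusions}\label{sec:concl}

Good equilibria survive because money is conserved. If a fine exceeds the total payoff of the game, a voter who induces a defection enables a bystander to claim more than there is, and must cover the difference herself. This proves the main theorem of \citet{GGT}. Exempting one more ballot from the fine extends it to all efficient equilibria of uniform games.

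\end{document}
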